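\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\title[Rovella-like attractors from two linear saddles]
{Multidimensional Rovella-like attractors\\ from two linear saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

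\begin{document}

\begin{abstract}
We give a short proof of a theorem of Araujo, Castro, Pacifico and Pinheiro: in every dimension $k+5$, $k\ge1$, some smooth flow has a transitive attractor which contains hyperbolic singularities of different indexes and supports a physical measure with $k+1$ positive Lyapunov exponents. Two linear saddles, glued by an inversion, are inserted in the suspension of a solenoid. The quotient of the return map has critical points, yet it is conjugate to a linear endomorphism by a change of coordinates which is a diffeomorphism off one point. Its invariant measure and its exponents are therefore explicit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of the result}

The model for attractors of three-dimensional flows containing an equilibrium is the geometric Lorenz attractor \cite{ABS77,GW79}, and all robust attractors of this kind share its weak form of hyperbolicity \cite{MPP04}. Rovella \cite{Ro93} reversed the eigenvalue inequality at the saddle, so that contraction prevails over expansion. The one-dimensional quotient of the return map then acquires a critical point, and the attractor persists only in a measure-theoretic sense.

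In higher dimensions, Bonatti, Pumari\~no and Viana \cite{BPV97} obtained robust attractors with any number of expanding directions by inserting a saddle in the suspension of a solenoid. Araujo, Castro, Pacifico and Pinheiro \cite{ACPP11} carried this scheme over to the contracting case. It has since been used by Araujo and Salgado \cite{AS25}, whose attractors combine Lorenz-like and Rovella-like equilibria, and by Arbieto, Britto, Morales and Rego \cite{ABMR26}, who obtain robust transitivity without sectional hyperbolicity.

Here we give a new proof of the main theorem of \cite{ACPP11}, their Theorem~A. The statement below contains that theorem. It also records the indexes and eigenvalue inequalities which those authors arrange in the course of their construction.

\begin{maintheorem}\label{thm:A}
Let $k\ge1$. There are a compact boundaryless manifold $M$ of dimension $k+5$, a $C^\infty$ vector field $X$ on $M$ and an attractor $\Lambda$ of $X$, with trapping region $U$, whose singularities are two hyperbolic Rovella-like saddles $s_0$ and $s_1$, of indexes $k+4$ and $4$. Furthermore:
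\begin{enumerate}
\item $X$ has a cross-section $\Sigma$ of dimension $k+4$ whose first return map extends to a $C^\infty$ map $R:\Sigma\to\Sigma$, and
\begin{enumerate}
\item $R$ has an attractor $\Lambda_\Sigma$ whose suspension is $\Lambda$;
\item over $\Lambda_\Sigma$ there is a partially hyperbolic splitting $T\Sigma=E^s\oplus E^c$ with $\dim E^s=3$ and $\dim E^c=k+1$;
\item $\Lambda_\Sigma$ is the support of an ergodic physical measure $\nu$ for $R$.
\end{enumerate}
\item The flow has an ergodic physical measure $\mu$ with support $\Lambda$, whose basin has full Lebesgue measure in $U$. This measure is hyperbolic: apart from the zero exponent of the flow direction, it has $k+1$ positive Lyapunov exponents along the suspension of $E^c$ and three negative ones along that of $E^s$.
\end{enumerate}
\end{maintheorem}

In \cite{ACPP11} the flow is built by means of an isotopy and a Cherry-type perturbation, and the measure comes from hyperbolic times and estimates of Benedicks--Carleson type. In \cite{AS25} physical measures come from the entropy formula and Ledrappier--Young theory. We keep the general scheme of \cite{BPV97,ACPP11}, and the idea from \cite{ACPP11} of sending the critical set to a repelling invariant set. Two changes remove the need for all these tools.

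First, we choose the quotient map $g$ so that its ergodic theory is known in advance. It is a linear endomorphism of the $(k+1)$-torus, of degree three, conjugated by a homeomorphism which equals $x\mapsto|x|^2x$ near the origin. This is the classical device of Latt\`es \cite{La18} and of Ulam and von Neumann \cite{UvN47}. The map $g$ is smooth and has two critical points, where it looks like $u\mapsto|u|^2u$.

Second, we realize this cubic map exactly, as the passage by two linear saddles. Picture a fluid flowing past a ball, with one stagnation point in front and one behind. Take one such picture over each critical point, discard the two balls, and identify their boundary spheres. The two stagnation points become $s_1$ and $s_0$. Since both sides of the sphere are used, both branches of the unstable manifold of $s_0$ are approached by typical orbits. As in Wilson's plugs \cite{Wi66}, the piece is designed so that we know where each crossing orbit comes out.

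What remains follows from Birkhoff's ergodic theorem and the contraction principle. We use them in the familiar way, lifting a measure along contracted fibers as in \cite{APPV} and applying a graph transform as in \cite{HPS77}, and we give the arguments in full. Our vector field is not the one of \cite{ACPP11}. Their Theorem~B, on perturbations of that particular field, is not treated here.

\subsection{Preliminary definitions}

We follow the terminology of \cite{ACPP11} and write $X^t$ for the flow of $X$. An open set $U$ is a \emph{trapping region} if $\overline{X^t(U)}\subset U$ for all $t>0$. The set $\Lambda=\bigcap_tX^t(U)$ is then an \emph{attractor} if it is the $\omega$-limit set of a regular orbit. Attractors of maps are defined in the same way. The \emph{index} of a hyperbolic singularity is the dimension of its stable manifold. A saddle is \emph{Rovella-like} if its eigenvalues are real and the sum of any negative one with any positive one is negative.

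We call $\Lambda$ the \emph{suspension} of $\Lambda_\Sigma$ if
\[
\Lambda\cap\Sigma=\Lambda_\Sigma\quad\text{and}\quad
\Lambda=\overline{\textstyle\bigcup_{t\ge0}X^t(\Lambda_\Sigma)}.
\]
As for the Lorenz attractor, the closure is needed because singularities do not meet a cross-section; see Remark~\ref{rmk:closure}.

Let $\mathfrak m(T)=\min_{\|\zeta\|=1}\|T\zeta\|$ be the conorm of a linear map $T$. A continuous splitting $E^s\oplus E^c$ over $\Lambda_\Sigma$ is \emph{partially hyperbolic} if $DR$ maps each bundle into itself and there are $C>0$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:ph}
\|DR^n|E^s_z\|\le C\lambda^n
\quad\text{and}\quad
\|DR^n|E^s_z\|\le C\lambda^n\,\mathfrak m(DR^n|E^c_z)
\end{equation}
for all $z\in\Lambda_\Sigma$ and $n\ge1$. Where $DR^n(z)$ is invertible, the second inequality is the usual domination condition. In our example the other points lie in the stable manifold of $s_1$, and such points are left out of the splitting in \cite{ACPP11}.

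The \emph{basin} $B(\mu)$ of an invariant probability measure $\mu$ is the set of points at which the forward time averages of every continuous function $\varphi$ converge to $\int\varphi\,d\mu$. The measure is \emph{physical} if $B(\mu)$ has positive Lebesgue measure. We use two standard consequences of Birkhoff's theorem. If $\mu(B(\mu))=1$, then $\mu$ is ergodic. If $\varphi$ is integrable for a measure preserved by a map $f$, then $\varphi\circ f^n=o(n)$ almost everywhere.

\subsection{Organization of the text}

Section~\ref{sec:constr} constructs the torus map, the piece containing the saddles, the flow and its return map. Section~\ref{sec:prop} checks the items of Theorem~\ref{thm:A}.

\section{The construction}\label{sec:constr}

Throughout, $d=k+1$, $\TT=\RR^d/\ZZ^d$ and $\rho=3^{1/d}$.

\subsection{The basic dynamics on the torus}

Define a linear map and a Euclidean norm on $\RR^d$ by
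\[
A(x_1,\dots,x_d)=(x_2,\dots,x_d,3x_1),\qquad |x|^2=\sum_{i=1}^d\rho^{-2i}x_i^2 .
\]
Then $|Ax|=\rho|x|$. On $\TT$, the kernel of $A$ is $\{0,p,-p\}$ with $p=(\frac13,0,\dots,0)$. The map $A$ preserves Lebesgue measure, and it is ergodic because $A^d$ is multiplication by $3$. Put $\TT^*=\TT\setminus\{\pm p\}$.

Take $\delta\in(0,1)$ so small that the ball $|x|\le\delta$ is embedded in $\TT$ and misses $\pm p$. Let $\psi$ be a smooth nondecreasing function with $\psi(s)=s$ near $0$ and $\psi(s)=1$ for $s\ge\delta^2$. Set $H(x)=\psi(|x|^2)x$ on this ball and $H(x)=x$ elsewhere. Then $H$ is a smooth homeomorphism of $\TT$ and a diffeomorphism of $\TT\setminus\{0\}$. We define
\[
g=H\circ A\circ H^{-1},\qquad \upsilon=H_*\Leb .
\]

\begin{theorem}\label{thm:g}
The map $g$ is $C^\infty$, it is a local diffeomorphism on $\TT^*$, and for small $u$
\begin{equation}\label{eq:g}
g(u)=\rho^2Au,\qquad g(\pm p+u)=\rho^2A(|u|^2u).
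\end{equation}
The measure $\upsilon$ is $g$-invariant, ergodic and equivalent to Lebesgue measure. For $\upsilon$-almost every $x$,
\begin{equation}\label{eq:expg}
\lim_{n\to\infty}\frac1n\log|Dg^n(x)w|=\log\rho\qquad\text{for all }w\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
For small $u$ we have $H(Au)=\rho^2A(|u|^2u)=\rho^2AH(u)$ and $H(\pm p+u)=\pm p+u$. This gives \eqref{eq:g}. Away from $\{0,\pm p\}$, the map $g$ is a composition of local diffeomorphisms. The measure $\upsilon$ inherits invariance and ergodicity from Lebesgue measure, and is equivalent to it because $H$ is a diffeomorphism off one point.

If the $A$-orbit of $x$ avoids $0$, then
\[
Dg^n(Hx)=DH(A^nx)\,A^n\,DH(x)^{-1}.
\]
At any point $x'$, the map $DH(x')$ multiplies lengths by factors between $C^{-1}\dist(x',0)^2$ and $C$, for some constant $C$. Since $\log\dist(\cdot,0)$ is integrable, $\log\dist(A^nx,0)=o(n)$ almost everywhere, and \eqref{eq:expg} follows.
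\end{proof}

Thus $Dg$ vanishes at $\pm p$, and $g$ sends both points to the repelling fixed point $0$. For small $u\ne0$, \eqref{eq:g} gives
\begin{equation}\label{eq:conorm}
\|Dg(\pm p+u)^{-1}\|=\rho^{-3}|u|^{-2}.
\end{equation}

\subsection{A handle with two saddles}

Fix $r\in(0,1/e)$ so small that the closed balls of radius $r$ about $\pm p$ are embedded and disjoint. Choose a smooth function $\tau:\TT^*\to[2,\infty)$, the future return time, with
\[
\tau(\pm p+u)=-2\log|u|\qquad\text{for }0<|u|<r .
\]
We complete the flow box
\[
O=\{(x,t):x\in\TT^*,\ 0\le t\le\tau(x)\}
\]
to a compact manifold.

\begin{lemma}\label{le:handle}
There are a compact $(d+1)$-manifold $N$, with boundary $\partial_-N\sqcup\partial_+N$, and a $C^\infty$ vector field $Y$ on $N$, pointing inward on $\partial_-N$ and outward on $\partial_+N$, such that:
\begin{enumerate}
\item $O$ is a dense open subset of $N$ of full Lebesgue measure, and $Y=\partial/\partial t$ on $O$;
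\item $x\mapsto(x,0)$ extends to a diffeomorphism $\TT\to\partial_-N$;
\item $x\mapsto(x,\tau(x))$ extends to a homeomorphism $\TT\to\partial_+N$, under which $\pm p+u\mapsto|u|^2u$ is a smooth chart of $\partial_+N$ at $\pm p$;
\item $Y$ has exactly two zeros, with eigenvalues $(2,\dots,2,-3)$ and $(1,-2,\dots,-2)$, and the orbits of $\pm p\in\partial_-N$ converge to the first one.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two copies $Q_1$ and $Q_0$ of $\RR\times\RR^d$, with coordinates $(a,u)$ and $(b,v)$, carrying the linear saddles
\[
\dot a=-3a,\quad\dot u=2u\qquad\text{and}\qquad\dot b=b,\quad\dot v=-2v .
\]
Glue $\{u\ne0\}$ to $\{v\ne0\}$ by
\[
b=a|u|^2,\qquad v=u/|u|^2 .
\]
The result $Q$ is a line bundle over the $d$-sphere. The gluing carries one saddle to the other, so we get a smooth vector field $Y$ on $Q$ with two zeros. The identities
\[
a=b|v|^2,\qquad b=a|u|^2,\qquad \xi:=a^2|u|^2u=b^2v
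\]
show that $a$, $b$ and $\xi$ are smooth on all of $Q$. They satisfy $\dot a=-3a$, $\dot b=b$ and $\dot\xi=0$. Let
\[
P=\{|a|\le1,\ |b|\le1,\ |\xi|<r^3\}\subset Q .
\]
This is a manifold whose boundary consists of four disjoint disks. The field $Y$ enters through $\{a=\pm1,\ |u|<r\}$ and leaves through $\{b=\pm1,\ |v|<r^3\}$.

For $(\pm p+u,t)\in O$ with $0<|u|<r$, put
\[
\Phi(\pm p+u,t)=(\pm e^{-3t},e^{2t}u)\in Q_1 .
\]
At this point $|a|=e^{-3t}$, $|b|=e^t|u|^2$ and $\xi=|u|^2u$. The inequalities defining $P$ thus read $0\le t\le-2\log|u|$ and $|u|<r$. So $\Phi$ is a diffeomorphism from the part of $O$ over the two punctured balls onto $P\cap\{\xi\ne0\}$, and it takes $\partial/\partial t$ to $Y$. Let $N$ be the union of $O$ and $P$, glued by $\Phi$.

The function $|\xi|$, extended by $r^3$ outside $P$, is continuous on $N$. It equals $0$ on $N\setminus O$ and $r^3$ on $N\setminus P$, so $N$ is Hausdorff. The set $P\cap\{|\xi|\le(r/2)^3\}$ is compact, being a closed subset of $Q$ covered by the boxes $\{|a|,|u|\le1\}$ and $\{|b|,|v|\le1\}$. The rest of $N$ lies in the part of $O$ over a compact subset of $\TT^*$. Hence $N$ is compact.

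The set $N\setminus O$ consists of the sphere $\{a=b=0\}$ and the segments $\{u=0,\ |a|\le1\}$ and $\{v=0,\ |b|\le1\}$, which proves (1). The entrance disks fill the two punctures of $\{t=0\}$, with coordinate $u$. The exit disks fill those of $\{t=\tau(x)\}$, with coordinate $v=\xi=|u|^2u$. This proves (2) and (3), and (4) is read off the two linear fields.
\end{proof}

We label the points of both $\partial_-N$ and $\partial_+N$ by points of $\TT$, as in the lemma. In the chart of item (3), formula \eqref{eq:g} becomes $v\mapsto\rho^2Av$. Therefore
\begin{equation}\label{eq:key}
g:\partial_+N\to\partial_-N\ \text{ is a local diffeomorphism at every point.}
\end{equation}
In other words, the passage by the saddles accounts for all the degeneracy of $g$.

\subsection{The singular flow}\label{sec:flow}

Let $\DD$ be the closed unit ball of $\RR^3$ and $\BB$ its interior. We make $g$ injective as in Smale's solenoid \cite{Sm67}.

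The continuous map $Hx\mapsto\frac12e^{2\pi ix_1}$, from $\TT$ to $\CC\times\{0\}\subset\RR^3$, sends distinct points with the same $g$-image to points at distance $\sqrt3/2$. Approximate it within $1/8$ by a smooth map $\iota:\TT\to\RR^3$ which is constant near $p$ and near $-p$. Then $\iota$ is also smooth on $\partial_+N$, we have $|\iota|\le5/8$, and
\[
|\iota(x)-\iota(x')|>1/2\qquad\text{whenever }g(x)=g(x')\text{ and }x\ne x'.
\]
For $0<\epsilon\le1/4$ let $c(x)=\epsilon e^{-4\tau(x)}$. This equals $\epsilon|u|^8$ at $x=\pm p+u$ with $u$ small, so $c$ extends smoothly to $\TT$. By \eqref{eq:conorm} we can fix $\epsilon$ so that
\begin{equation}\label{eq:eps}
c(x)\,\|Dg(x)^{-1}\|\le1/2\qquad\text{for all }x\in\TT^*.
\end{equation}
By \eqref{eq:key} and the choice of $\iota$, the map
\[
S:\partial_+N\times\DD\to\partial_-N\times\BB,\qquad S(x,y)=(g(x),\iota(x)+\epsilon y),
\]
is an injective local diffeomorphism, hence an embedding.

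Let $W$ be the compact metrizable space obtained from $N\times\DD$ by identifying each point of $\partial_+N\times\DD$ with its image under $S$. The field
\[
X(q,y)=(Y(q),-4y)
\]
is transverse to the two glued faces and points inward along $N\times\partial\DD$. Each crossing of $N$ takes time at least $2$. So $X$ generates a continuous semiflow $X^t$, $t\ge0$, on $W$.

Let $V$ be the image in $W$ of $(N\setminus\partial_-N)\times\BB$. It is an open subset of $W$, obtained from a manifold with boundary by gluing its two boundary pieces $\partial_+N\times\BB$ and $S(\partial_+N\times\BB)$. With flow boxes as charts across the seam, $V$ is a boundaryless manifold of dimension $d+4=k+5$ on which $X$ is $C^\infty$. For $t>0$ we have $X^t(W)\subset V$. Hence the open set $U=X^1(V)$ satisfies
\[
\overline{X^t(U)}\subset X^{1+t}(W)\subset U\qquad\text{for all }t>0 .
\]
So $U$ is a trapping region, and we set
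\[
\Lambda=\bigcap_{t\ge0}X^t(U)=\bigcap_{t\ge0}X^t(W).
\]

To pass to a closed manifold, take a compact manifold with boundary $M_0\subset V$ whose interior contains the compact set $X^1(W)$; a regular sublevel set of a proper function will do. Let $M$ be the double of $M_0$. Multiply $X$ by a smooth function which equals $1$ near $X^1(W)$ and is supported in the interior of $M_0$, and extend it by zero to $M$. This is the vector field of Theorem~\ref{thm:A}. The positive orbits of points of $U$ are unchanged, so we may go on working in $W$.

The field $X$ has exactly two zeros in $W$. Being fixed points, they belong to $\Lambda$. Their eigenvalues are
\[
s_1:\ \underbrace{2,\dots,2}_{k+1},\,-3,\,-4,-4,-4;\qquad\quad
s_0:\ 1,\,\underbrace{-2,\dots,-2}_{k+1},\,-4,-4,-4 .
\]
Both are hyperbolic and Rovella-like, and their indexes are $4$ and $k+4$ respectively.

Finally, for $q\in N$ let the \emph{fiber} $\DD_q$ be the image of $\{q\}\times\DD$ in $W$. Both the flow and $S$ send fibers into fibers, and $X^t(\DD_q)$ is a ball of radius at most $e^{-4t}$ in some fiber. Thus
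\begin{equation}\label{eq:fibers}
\sup_{q\in N}\diam X^t(\DD_q)\to0\qquad\text{as }t\to\infty .
\end{equation}

\subsection{The return map}

Let $\Sigma_0=\partial_-N\times\DD=\TT\times\DD\subset W$ and $\Sigma=\Sigma_0\cap U$. Then $\Sigma$ is an open subset of $\TT\times\BB$ and a cross-section of $X$ of dimension $k+4$. A point $(x,y)\in\Sigma_0$ with $x\in\TT^*$ first returns to $\Sigma_0$ at time $\tau(x)$, at the point $S(x,e^{-4\tau(x)}y)$. So the return map is
\begin{equation}\label{eq:R}
R(x,y)=\big(g(x),\,\iota(x)+c(x)y\big).
\end{equation}
This formula defines a $C^\infty$ map on all of $\Sigma_0$. The two \emph{critical disks} $\{\pm p\}\times\DD$ lie in the stable manifold of $s_1$. On each of them $R$ is constant and $DR=0$. Since $S$ is injective, $R$ identifies no other pairs of points.

Write $\tau_n=\sum_{j<n}\tau\circ g^j\ge2n$. If the $g$-orbit of $x$ avoids $\pm p$, then $R^n(x,y)=X^{\tau_n(x)}(x,y)$ lies in the compact set $X^{2n}(W)$. Such $x$ are dense, so $R^n(\Sigma_0)\subset X^{2n}(W)$. It follows that $\overline{R(\Sigma)}\subset R(\Sigma_0)\subset\Sigma$ and that
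\[
\Lambda_\Sigma:=\bigcap_{n\ge0}R^n(\Sigma)=\bigcap_{n\ge0}R^n(\Sigma_0)
\]
is a compact subset of $\Lambda$. By compactness, $R(\Lambda_\Sigma)=\Lambda_\Sigma$.

\section{Properties of the vector field}\label{sec:prop}

We now prove the items of Theorem~\ref{thm:A}.

\subsection{Physical measure for the return map}\label{sec:nu}

Let $\nu$ be a weak$^*$ accumulation point of the measures $\frac1n\sum_{j<n}R^j_*(\upsilon\times\delta_0)$. It is $R$-invariant and projects to $\upsilon$.

Let $\varphi$ be continuous on $\Sigma_0$. Since $c\le1/4$, the sets $R^n(\{x\}\times\DD)$ shrink uniformly to points. Hence $\limsup\frac1n\sum_{j<n}\varphi(R^j(x,y))$ depends only on $x$. As a function of $x$ it is $g$-invariant, so it is constant $\upsilon$-almost everywhere. By Birkhoff's theorem the constant is $\int\varphi\,d\nu$. Applying this to $\pm\varphi$, for $\varphi$ in a countable dense set, we get $\{x\}\times\DD\subset B(\nu)$ for $\upsilon$-almost every $x$. Thus $\nu$ is ergodic, and its basin has full Lebesgue measure in $\Sigma$.

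Invariance gives $\supp\nu\subset\Lambda_\Sigma$. Conversely, let $G$ be an open neighborhood of a point $z\in\Lambda_\Sigma$. For each $n$, the point $z$ lies in some set $R^n(\{x\}\times\DD)$, and for large $n$ this set is contained in $G$. By compactness of $\DD$, we have $R^n(I\times\DD)\subset G$ for some neighborhood $I$ of $x$. So
\[
\nu(G)\ge\nu(I\times\DD)=\upsilon(I)>0 .
\]
Therefore $\supp\nu=\Lambda_\Sigma$. The orbit of any point of $\Lambda_\Sigma\cap B(\nu)$ accumulates on all of $\Lambda_\Sigma$, so $\Lambda_\Sigma$ is an attractor. This proves (1c) and the first part of (1a).

\subsection{Domination}\label{sec:dom}

By \eqref{eq:R}, the bundle $E^s=\{0\}\times\RR^3$ is invariant and $DR(x,y)$ acts on it as multiplication by $c(x)\le1/4$. For $z=(x,y)$ with $x\in\TT^*$, the derivative $DR(z)$ takes the graph of a linear map $L:\RR^d\to\RR^3$ onto the graph of $\alpha(z)+L\beta(z)$, where
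\[
\alpha(z)=\big(D\iota(x)+y\,Dc(x)\big)Dg(x)^{-1},\qquad\beta(z)=c(x)Dg(x)^{-1}.
\]
At $x=\pm p+u$ with $u$ small we have $D\iota=0$, so \eqref{eq:conorm} gives $\|\alpha\|=O(|u|^5)$ and $\|\beta\|=O(|u|^6)$. Thus $\alpha$ and $\beta$ extend continuously by zero to the critical disks. By \eqref{eq:eps}, $\|\beta\|\le1/2$.

Let $z\mapsto L_z$ be a continuous field of linear maps $\RR^d\to\RR^3$ on $\Lambda_\Sigma$. The field $\alpha+L\beta$ is continuous and vanishes on the critical disks, so it takes equal values at points with the same $R$-image. The map $R:\Lambda_\Sigma\to\Lambda_\Sigma$ is a continuous surjection of a compact metric space, hence a quotient map. So there is a unique continuous field $\Gamma L$ with
\[
(\Gamma L)_{R(z)}=\alpha(z)+L_z\beta(z).
\]
The operator $\Gamma$ contracts the uniform distance by a factor $1/2$. Let $L$ be its fixed point and $E^c_z$ the graph of $L_z$. Then $E^s\oplus E^c$ is a continuous invariant splitting, with dimensions $3$ and $k+1$.

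Since $L$ is bounded, there is $C$ such that, for all $\zeta=(w,L_zw)\in E^c_z$ and $n\ge0$,
\begin{equation}\label{eq:compare}
C^{-1}|Dg^n(x)w|\le\|DR^n(z)\zeta\|\le C|Dg^n(x)w| .
\end{equation}
If $x,\dots,g^{n-1}(x)$ all lie in $\TT^*$, then \eqref{eq:eps} gives
\[
\prod_{j<n}c(g^jx)\le2^{-n}\,\mathfrak m(Dg^n(x)).
\]
Otherwise both sides vanish. Together with \eqref{eq:compare}, this yields \eqref{eq:ph} with $\lambda=1/2$ and proves (1b).

\subsection{Physical measure for the flow and transitivity}

Near $\pm p$ the measure $\upsilon$ is Lebesgue measure and $\tau$ has a logarithmic singularity. So $\bar\tau=\int\tau\,d\upsilon$ is finite, and $\upsilon$-almost everywhere
\begin{equation}\label{eq:times}
\tau_n/n\to\bar\tau,\qquad\tau_{n+1}-\tau_n=o(n).
\end{equation}
Define a probability measure $\mu$ on $W$ by
\[
\int\varphi\,d\mu=\frac1{\bar\tau}\int\hat\varphi\,d\nu,\qquad\text{where}\quad
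\hat\varphi(x,y)=\int_0^{\tau(x)}\varphi(X^t(x,y))\,dt .
\]
For continuous $\varphi$ the function $\hat\varphi$ is $\nu$-integrable. Birkhoff's theorem gives, for $\nu$-almost every $z=(x,y)$,
\[
\frac1{\tau_n(x)}\int_0^{\tau_n(x)}\varphi(X^tz)\,dt
=\frac1{\tau_n(x)}\sum_{j<n}\hat\varphi(R^jz)\longrightarrow\int\varphi\,d\mu .
\]
By \eqref{eq:times}, the limit is the same along all real times. Hence $\nu(B(\mu))=1$. In particular $\mu$ is invariant, being a limit of time averages. It is ergodic, because $B(\mu)$ is forward invariant and so $\mu(B(\mu))=1$.

By \eqref{eq:fibers}, $B(\mu)$ is a union of fibers. It therefore contains $\DD_{(x,t)}$ for $\upsilon$-almost every $x$ and all $0\le t\le\tau(x)$. By Lemma~\ref{le:handle}(1), these fibers cover Lebesgue almost all of $U$.

The support is found as in Section~\ref{sec:nu}. Invariance gives $\supp\mu\subset\Lambda$. Let $G$ be an open neighborhood of a point of $\Lambda$. For each $t$, this point lies in some set $X^t(\DD_q)$, and by \eqref{eq:fibers} this set is contained in $G$ when $t$ is large. Then $X^t(\DD_{q'})\subset G$ for all $q'$ in an open neighborhood $N'$ of $q$. As $O$ is open and dense in $N$,
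\[
\mu(G)\ge\mu\Big(\bigcup_{q'\in N'}\DD_{q'}\Big)\ge\frac1{\bar\tau}\,(\upsilon\times dt)(N'\cap O)>0 .
\]
Thus $\supp\mu=\Lambda$.

Now take $z_0\in\Lambda_\Sigma\cap B(\mu)$. Its orbit is regular, lies in $\Lambda$, and accumulates on all of $\supp\mu$. So $\omega(z_0)=\Lambda$. Hence $\Lambda$ is an attractor, and it is the closure of $\bigcup_{t\ge0}X^t(\Lambda_\Sigma)$. By transversality, every point of $\Lambda\cap\Sigma$ is a limit of returns $R^n(z_0)$, so $\Lambda\cap\Sigma=\Lambda_\Sigma$. This completes (1a) and proves the first sentence of (2).

\begin{remark}\label{rmk:closure}
An orbit in $\Lambda$ which never meets $\Sigma$ stays in $(N\setminus O)\times\DD$. Along it $a$, $b$ and $y$ evolve exponentially and are bounded for all $t\in\RR$, so they vanish. Thus the only part of $\Lambda$ not swept out by the full orbits of $\Lambda_\Sigma$ is the sphere formed by $s_1$, $s_0$ and the orbits from $s_1$ to $s_0$. These are the middle parts of the broken orbits $z\to s_1\to s_0\to R(z)$ which join a point $z$ of a critical disk to its image.
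\end{remark}

\subsection{Lyapunov exponents of the physical measure}

Almost every point for $\mu$ lies on the orbit of a $\nu$-typical point $z=(x,y)$, so it suffices to compute the exponents at $z$. Differentiate the identity $R^n(z)=X^{\tau_n(x)}(z)$. For $\zeta=(w,w')\in T_z\Sigma$ and $s\in\RR$ we get
\begin{equation}\label{eq:DX}
DX^{\tau_n(x)}\big(\zeta+sX(z)\big)=DR^n(z)\zeta+\big(s-D\tau_n(x)w\big)X(R^nz).
\end{equation}
So the flow extends $E^s$ and $E^c\oplus\RR X$ to invariant bundles defined $\mu$-almost everywhere. These are the suspensions in item (2).

The derivative of $X^t$ and its inverse grow at most exponentially in $t$, because $M$ is compact. By \eqref{eq:times}, exponents may therefore be computed along the times $\tau_n(x)$. On the compact set $\Lambda_\Sigma$, the field $X$ is bounded, and its length and its angle with $\Sigma$ are bounded away from zero. Hence the norm of \eqref{eq:DX} is comparable, uniformly in $n$, to
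\[
\|DR^n(z)\zeta\|+|s-D\tau_n(x)w| .
\]

For $\zeta=0$ and $s\ne0$ the exponent is $0$. For nonzero $\zeta\in E^s$ and $s=0$, the vector \eqref{eq:DX} is $\epsilon^ne^{-4\tau_n(x)}\zeta$, so the exponent is $-4+(\log\epsilon)/\bar\tau<0$.

Finally, let $\zeta\in E^c_z$ be nonzero and $s$ arbitrary. By \eqref{eq:compare} and \eqref{eq:expg}, $\|DR^n(z)\zeta\|=\rho^ne^{o(n)}$. Since $\|D\tau(\pm p+u)\|=2/|u|$ for small $u$, the function $\log^+\|D\tau\|$ is $\upsilon$-integrable. Thus
\[
|D\tau_n(x)w|\le\sum_{j<n}\|D\tau(g^jx)\|\,|Dg^j(x)w|\le\rho^ne^{o(n)} .
\]
So every vector of $E^c_z\oplus\RR X(z)$ outside the flow direction has exponent
\[
\frac{\log\rho}{\bar\tau}=\frac{\log3}{(k+1)\,\bar\tau}>0 .
\]
The measure $\mu$ therefore has three negative exponents, one zero exponent and $k+1$ positive ones. This proves item (2) and completes the proof of Theorem~\ref{thm:A}.\qed

\end{document}
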